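# A short proof of the Bloom map bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talbot and Talbot proved a space lower bound for storing a static map when false positives, false negatives and wrong values are all allowed. We prove it by giving each answer one of three weights and applying the AM–GM inequality once. The proof gives an explicit error term, independent of the value distribution, and extends to randomized structures. We also give a short analysis of their Simple Bloom map, which meets the bound up to a factor of about $\log e$.

## 1. The theorem and earlier work

Logarithms are base 2, $H$ is Shannon entropy, and $0^0=1$.

Let $U$ be a universe of size $u>n$. Let $p=(p_1,\dots,p_b)$ be a probability vector such that each $p_in$ is a positive integer. A **$p$-map** consists of disjoint sets $X_1,\dots,X_b\subseteq U$ with $|X_i|=p_in$. The elements of $X_i$ are the keys with value $i$, and $X$ is the set of all $n$ keys.

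An **answer function** is a function $s:U\to[b]\cup\{\bot\}$. It **$(\epsilon^+,\epsilon^*,\epsilon^-)$-encodes** the map if:

- at most an $\epsilon^+$ fraction of $U\setminus X$ gets an answer other than $\bot$;
- for each $i$, at most an $\epsilon^*$ fraction of $X_i$ gets an answer in $[b]\setminus\{i\}$;
- for each $i$, at most an $\epsilon^-$ fraction of $X_i$ gets the answer $\bot$.

An $m$-bit data structure has one answer function for each of its $2^m$ states. It encodes a map if one of these functions does. Throughout, write

$$
\alpha=\epsilon^-,\qquad \beta=\epsilon^*,\qquad \gamma=1-\alpha-\beta,
$$

$$
L(\delta)=(1-\alpha)\log\frac1\delta+\gamma H(p)-H(\alpha,\beta,\gamma).
$$

The main lower bound of Talbot and Talbot is the following.

**Theorem A** ([1, Theorem 2]). *Fix $p$ and error rates $\epsilon^+>0$ and $\epsilon^*,\epsilon^-\ge0$, all less than $1/8$. Let $n\to\infty$ with $n/u\to0$. An $m$-bit data structure that $(\epsilon^+,\epsilon^*,\epsilon^-)$-encodes all $p$-maps has $m/n\ge L(\epsilon^+)-o(1)$.*

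They pair it with the Simple Bloom map [1, Theorem 4], which has error rates essentially $(\epsilon,\epsilon,0)$ and uses $(\log e)(\log(1/\epsilon)+H(p))$ bits per key.

**Earlier proofs.** The only proof of Theorem A that I know is the original. It classifies the maps encoded by one state according to a $b\times(b+1)$ matrix of answer counts and bounds the number of such matrices. It then maximizes a product of binomial coefficients, converts multinomial coefficients to entropies, controls the error terms, and applies Gibbs' inequality twice.

For sets ($b=1$), more is known. Carter et al. [2] proved the bound without false negatives by a covering argument. Pagh and Rodler [3] allowed false negatives, with a loss of $O(1)$ bits per key. Guo and Li [4] found the exact asymptotic rate using mutual information. These membership bounds do not account for wrong values.

**What is new.** We give a proof of Theorem A with no counting of error patterns, no binomial estimates, no optimization and no mutual information. It proves the following stronger statement.

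**Theorem 1.** *Let $0\le\epsilon^+\le1$, $\alpha,\beta\ge0$ and $\gamma\ge\max(\alpha,\beta)$. Put $\delta=\epsilon^++(1-\epsilon^+)n/u$. An $m$-bit data structure that $(\epsilon^+,\epsilon^*,\epsilon^-)$-encodes all $p$-maps has*

$$
\frac mn\ \ge\ L(\delta)+\log\Bigl(1-\frac nu\Bigr).
$$

Under the hypotheses of Theorem A we have $\gamma>3/4$ and

$$
L(\delta)\ge L(\epsilon^+)-\log\Bigl(1+\frac{n}{\epsilon^+u}\Bigr).
$$

So Theorem A follows, with error term $O(n/(\epsilon^+u))$ uniformly in $b$ and $p$.

Bounding the fraction of inputs that one state can serve is the strategy of [2]. Bounding a probability by the mean of a product of weights is Chernoff's method [5], also used in converses for lossy compression [6]. The contribution here is a choice of weights that handles all values and all three kinds of error at once.

Section 2 is the entire proof. Section 3 extends it, and Section 4 proves the upper bound. The tree-based variants in [1, Section 4], which improve query time, are not treated.

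## 2. Proof of Theorem 1

Let $\mathcal S$ consist of the structure's answer functions that encode at least one $p$-map. Then $|\mathcal S|\le2^m$, and each $s\in\mathcal S$ differs from $\bot$ on at most $n+\epsilon^+(u-n)=\delta u$ points. Define

$$
w_s(x,i)=
\begin{cases}
\alpha & \text{if } s(x)=\bot,\\
\beta/\delta & \text{if } s(x)\notin\{\bot,i\},\\
\gamma/(\delta p_i) & \text{if } s(x)=i.
\end{cases}
$$

The third weight is the largest, since $\gamma\ge\max(\alpha,\beta)$ and $\delta,p_i\le1$.

Fix a list $i_1,\dots,i_n$ in which each value $i$ occurs $p_in$ times. Draw $x_1,\dots,x_n$ independently and uniformly from $U$, and put

$$
W_s=\prod_{t=1}^n w_s(x_t,i_t).
$$

**Step 1: every $W_s$ has mean at most 1.** The sum $\sum_ip_iw_s(x,i)$ equals $\alpha$ if $s(x)=\bot$, and is at most $(\beta+\gamma)/\delta$ otherwise. For uniform $x$, the second case has probability at most $\delta$. So the means $\mu_i=\mathbb E\,w_s(x,i)$ satisfy $\sum_ip_i\mu_i\le\alpha+\beta+\gamma=1$. By independence and AM–GM,

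$$
\mathbb E\,W_s=\Bigl(\prod_i\mu_i^{p_i}\Bigr)^n\le\Bigl(\sum_ip_i\mu_i\Bigr)^n\le1.
$$

**Step 2: if the $x_t$ are distinct, some $W_s$ is large.** In this case the pairs $(x_t,i_t)$ form a $p$-map, and some $s\in\mathcal S$ encodes it. Correct answers have the largest weight, so replacing the error fractions by their allowed maxima can only decrease the product:

$$
W_s\ \ge\ \prod_i\left[\alpha^{\alpha}\Bigl(\frac\beta\delta\Bigr)^{\beta}\Bigl(\frac{\gamma}{\delta p_i}\Bigr)^{\gamma}\right]^{p_in}=2^{nL(\delta)}.
$$

The $x_t$ are distinct with probability at least $(1-n/u)^n$. The two steps therefore give

$$
2^m\ \ge\ \mathbb E\sum_{s\in\mathcal S}W_s\ \ge\ (1-n/u)^n\,2^{nL(\delta)}.
$$

Take logarithms and divide by $n$. ∎

## 3. Two extensions

### A sharper weight

The weights are approximate likelihood ratios. The numerators $\alpha,\beta,\gamma$ are the frequencies of the three kinds of answer on keys when the error allowances are used fully. The denominators $1,\delta,\delta p_i$ stand for their frequencies on a random point.

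This suggests replacing the first weight by $\alpha/(1-\delta)$. If $\delta\le1/2$, then

$$
\frac{\alpha}{1-\delta}\le\frac\gamma\delta\le\frac{\beta+\gamma}\delta .
$$

So the third weight is still the largest. If $s$ differs from $\bot$ on a fraction $d\le\delta$ of $U$, we still have

$$
\sum_ip_i\mu_i\le(1-d)\frac{\alpha}{1-\delta}+d\,\frac{\beta+\gamma}{\delta}\le1.
$$

The same proof thus adds $\alpha\log\frac1{1-\delta}$ to the bound. For $b=1$, $\beta=0$ and $n/u\to0$, the result is the Kullback–Leibler divergence of Bernoulli$(1-\alpha)$ from Bernoulli$(\epsilon^+)$. This is the sharp bound for two-sided filters in [4].

### Randomized structures

Bloom maps use random hash functions that are not charged to their space. The lower bound holds in that model too, even if errors and space are bounded only in expectation.

Give the encoder and the query algorithm a shared random seed, independent of the map. For each seed, the states form a prefix-free set of binary strings, and each state determines an answer function.

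**Theorem 2.** *Take the parameters of Theorem 1. Suppose that, for every $p$-map, each error fraction satisfies its bound in expectation. Then the state $\sigma$ stored for a uniformly random $p$-map satisfies*

$$
\mathbb E|\sigma|\ge nL(\delta)+n\log(1-n/u).
$$

*Proof.* Fix a seed. For a state $s$, let $d_s$ be the fraction of $U$ not answered $\bot$, and put $z_s=\alpha+(1-\alpha)d_s/\delta$. The calculation in Step 1 shows that $W_s$, summed over all tuples in $U^n$, is at most $(uz_s)^n$.

Now draw $(x_1,\dots,x_n)$ uniformly from the tuples with distinct entries, of which there are at least $(u-n)^n$. Let $\sigma$ be the state stored for the resulting map. An error type with allowance zero almost surely does not occur. Hence $W_\sigma>0$, and so $z_\sigma>0$, almost surely. For almost every seed, Kraft's inequality $\sum_s2^{-|s|}\le1$ gives

$$
\mathbb E\bigl[2^{-|\sigma|}W_\sigma z_\sigma^{-n}\bigr]
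\le\sum_{s:\,z_s>0}2^{-|s|}z_s^{-n}\,\mathbb E\,W_s
\le(1-n/u)^{-n}.
$$

Average over the seed and use concavity of the logarithm:

$$
\mathbb E|\sigma|\ \ge\ \mathbb E\log W_\sigma-n\log\mathbb E z_\sigma+n\log(1-n/u).
$$

Since $\mathbb E d_\sigma\le\delta$, we have $\mathbb E z_\sigma\le1$. Also, $\log W_\sigma$ is an affine, nonincreasing function of the counts of those errors whose allowance is positive. So the calculation in Step 2 gives $\mathbb E\log W_\sigma\ge nL(\delta)$. ∎

## 4. The upper bound

Fix $p$ and $0<\epsilon<1$, and assume $u\ge2n$. Implied constants may depend on $p$ and $\epsilon$. Put

$$
k_i=\Bigl\lceil\log\frac1{\epsilon p_i}\Bigr\rceil,\qquad T=n\sum_ip_ik_i,\qquad m=\lceil T\log e\rceil .
$$

The **Simple Bloom map** of [1] is an array of $m$ bits, initially zero. It uses independent uniform hash values $h_{i,j}(x)\in[m]$, for $x\in U$, $i\in[b]$ and $j\in[k_i]$. To store $x\in X_i$, set the cells $h_{i,1}(x),\dots,h_{i,k_i}(x)$ to one. A point $x\in U$ *passes test $i$* if these cells are all one. A query returns the largest $i$ whose test is passed, or $\bot$ if there is none.

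Talbot and Talbot ignore the rounding of the $k_i$. Under that convention,

$$
m/n=(\log e)\bigl(\log(1/\epsilon)+H(p)\bigr)+O(1/n).
$$

Rounding up costs less than $\log e$ further bits per key.

**Theorem 3.** *For every $p$-map, the Simple Bloom map has no false negatives, and each query is wrong with probability at most $\epsilon+O(1/n)$. Moreover:*

1. *For $\lambda>0$, with probability $1-O(\lambda^{-2})$ all error fractions are at most $\epsilon+\lambda/\sqrt n$.*
2. *If $b\ge2$, then with probability $1-O(1/n)$ it $(\epsilon,\epsilon,0)$-encodes the map.*

Theorem 4 of [1] is proved there with the slack in part 1, using the Azuma and Hoeffding inequalities, which give sharper tails. We need only a second moment, and part 2 removes the slack.

*Proof.* A key always passes its own test, so there are no false negatives.

Call $h_{i,j}(x)$ *unused* if $x\notin X_i$. Take any fixed number $r$ of unused hash values. They are independent of the array, and they point to distinct cells with probability $1-O(1/n)$. Any $a\le r$ given distinct cells are all zero with probability

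$$
(1-a/m)^T=2^{-a}+O(1/n).
$$

By inclusion–exclusion, the $r$ bits read take each pattern with probability $2^{-r}+O(1/n)$. Up to $O(1/n)$, they are independent fair coins.

A non-key is answered wrongly exactly when it passes some test. A key in $X_i$ is answered wrongly exactly when it passes some test $i'>i$. Both events depend only on the bits at that point's unused hash values. With independent fair coins, errors at distinct points would be independent, each with probability at most

$$
\eta=1-\prod_i(1-2^{-k_i})\le\sum_i2^{-k_i}\le\epsilon .
$$

So the true error indicators have means at most $\eta+O(1/n)$ and pairwise covariances $O(1/n)$.

Each of $X_1,\dots,X_b$ and $U\setminus X$ has $\Omega(n)$ elements. Its error fraction therefore has mean at most $\eta+O(1/n)$ and variance $O(1/n)$. Chebyshev's inequality, applied to these $b+1$ fractions, gives part 1. If $b\ge2$, then $\eta<\epsilon$, and the same inequality gives part 2. ∎

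For error rates $(\epsilon,\epsilon,0)$ with $\epsilon\le1/2$, the lower bound as $n/u\to0$ is

$$
L(\epsilon)=(1-\epsilon)\bigl(\log(1/\epsilon)+H(p)+\log(1-\epsilon)\bigr).
$$

The ratio of the upper to the lower bound thus tends to $\log e$ as $\epsilon\to0$, which is the overall conclusion of [1]. (Corollary 3 of [1] replaces $\log(1-\epsilon)$ by $-(\epsilon+\epsilon^2)$. In base 2 that estimate needs an extra factor $\log e$.)

If running time is ignored, the standard random covering argument removes both the rounding loss and the factor $\log e$. We include it so that the space bound holds for all $p$ and $\epsilon$ without any rounding convention. Efficient near-optimal structures for membership, retrieval and compressed functions appear in [7, 8, 9].

**Proposition 4.** *Let $K=\log(1/\epsilon)+H(p)$. With shared randomness, $nK+O(\log n)$ bits suffice to $(\epsilon,0,0)$-encode any given $p$-map with probability at least $1-e^{-n}$. With $\log\log u$ further bits, a deterministic structure encodes all $p$-maps.*

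*Proof.* Put $\theta=\epsilon n/(n+1)$. Independently for each $x$, let $s(x)=i$ with probability $\theta p_i$, and let $s(x)=\bot$ otherwise.

The function $s$ is correct on every key with probability $\theta^n2^{-nH(p)}\ge2^{-nK}/e$. Independently, by Markov's inequality, its false positive fraction is at most $\epsilon$ with probability at least $1/(n+1)$. So it encodes the map with probability at least $q=2^{-nK}/(e(n+1))$.

Draw $N$ such functions independently and store the index of one that works. This fails with probability at most $(1-q)^N<e^{-qN}$. Taking $N=\lceil n/q\rceil$ proves the first claim. There are at most $u^n$ maps, so taking $N=\lceil(n\ln u)/q\rceil$ and applying a union bound proves the second. ∎

## References

1. D. Talbot and J. Talbot. *Bloom maps.* arXiv:0710.3246, 2007.
2. L. Carter, R. Floyd, J. Gill, G. Markowsky and M. Wegman. *Exact and approximate membership testers.* STOC 1978.
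3. R. Pagh and F. F. Rodler. *Lossy dictionaries.* ESA 2001.
4. A. Guo and J. Li. *Hallucination is a consequence of space-optimality: a rate-distortion theorem for membership testing.* ICML 2026; arXiv:2602.00906.
5. H. Chernoff. *A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations.* Ann. Math. Statist. 23, 1952.
6. V. Kostina and S. Verdú. *Fixed-length lossy compression in the finite blocklength regime.* IEEE Trans. Inform. Theory 58, 2012.
7. M. Dietzfelbinger and R. Pagh. *Succinct data structures for retrieval and approximate membership.* ICALP 2008; arXiv:0803.3693.
8. E. Porat. *An optimal Bloom filter replacement based on matrix solving.* arXiv:0804.1845, 2008.
9. J. B. Hreinsson, M. Krøyer and R. Pagh. *Storing a compressed function with constant time access.* ESA 2009.
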